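\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\normalfont\scshape Theorem}
\newtheorem{lemma}{\normalfont\scshape Lemma}[section]
\newtheorem{proposition}[lemma]{\normalfont\scshape Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{\normalfont\scshape Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\calO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\calW}{\mathcal W}
\newcommand{\calX}{\mathcal X}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfA}{\mathsf A}
\newcommand{\bfm}{\mathbf m}
\newcommand{\frakd}{\mathfrak d}
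\newcommand{\scrV}{\mathscr V}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[A barrier proof for nonlinear VFP in a domain]{A barrier proof of relaxation for weakly inhomogeneous solutions to a nonlinear Vlasov--Fokker--Planck equation in a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B40, 35Q70, 35Q84}

\begin{abstract}
A short and self-contained proof is given of a recent theorem of Song on a nonlinear Vlasov--Fokker--Planck equation in a bounded domain with specular reflection. The theorem states that data close to a regular radial profile in a weighted $L^\infty$ norm launch global weak solutions which relax exponentially to the Maxwellian. Existence on finite time intervals is obtained from the comparison principle and a fixed point on the moments. Decay is obtained by contradiction, directly in the weighted $L^\infty$ norm, from a Liouville theorem for the linearized equation. The boundary is handled by one explicit barrier. No regularized equation, dual problem, hypocoercivity estimate, or ultracontractivity up to the boundary is needed.
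\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The model and problem}

Let $\Omega\subset\R^d$ be a bounded domain. This paper concerns the problem
\begin{equation}\label{eq:main}
\begin{cases}
(\p_t+v\cdot\nabla_x)f=\rho[f]\,\nabla_v\cdot\Big(\theta[f]\nabla_vf+\Big(v-\dfrac{j[f]}{\rho[f]}\Big)f\Big)&\text{in }\R_+\times\Omega\times\R^d,\\
f|_{t=0}=f_0&\text{in }\Omega\times\R^d,\\
\gamma f(t,x,v)=\gamma f(t,x,\scrV_xv)&\text{on }\R_+\times\p\Omega\times\R^d.
\end{cases}
\end{equation}
Here $\gamma f$ is the trace of $f$, and $\scrV_xv:=v-2(n_x\cdot v)n_x$, with $n_x$ the outward unit normal. The moments and the temperature of $f$ are
\[
\bfm[f]=(\rho[f],j[f],E[f]):=\int_{\R^d}(1,v,|v|^2)f\dd v,\qquad
\theta[f]:=\frac1{d\rho[f]}\Big(E[f]-\frac{|j[f]|^2}{\rho[f]}\Big).
\]
The collision operator in \eqref{eq:main} is a model for the Landau operator, and it conserves mass, momentum and energy. Song \cite{Song} constructed global solutions, converging exponentially to equilibrium, for data that are close to a spatially homogeneous profile. The profile itself may be far from equilibrium. Our purpose is to give a much shorter proof of this result.

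\subsection{Notations and main results}

The domain $\Omega$ is connected and of class $C^{1,1}$. We fix $\frakd\in C^{1,1}(\overline\Omega)$, positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\p\Omega)$ near $\p\Omega$, and extend the normal to $\overline\Omega$ by $n_x:=-\nabla\frakd(x)$. Thus $n_x$ is Lipschitz, and $|n_x|=1$ near $\p\Omega$. We write
\[
\calO:=\Omega\times\R^d,\qquad \Sigma:=\p\Omega\times\R^d,\qquad \sfT:=\p_t+v\cdot\nabla_x,\qquad \mu(v):=(2\pi)^{-d/2}e^{-|v|^2/2},
\]
as well as $\lv:=(1+|v|^2)^{1/2}$ and $f_t:=f(t,\cdot,\cdot)$. Lebesgue and surface measures are usually omitted from integrals.

The class $\calW$ consists of the weights $\omega=\lv^\ell e^{\kappa\lv^\tau}$ of one of the following three types:
\[
\text{(a) }\kappa=0,\ \ell>d+2;\qquad
\text{(b) }\ell\ge0,\ \kappa>0,\ 0<\tau<2;\qquad
\text{(c) }\ell\ge0,\ 0<\kappa<\tfrac12,\ \tau=2.
\]
One weight $\omega\in\calW$ is fixed throughout, and
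\[
W:=1/\omega,\qquad \|h\|:=\|h\|_{L^\infty_\omega(\calO)}=\|\omega h\|_{L^\infty(\calO)}.
\]
Since $\lv^2W\in L^1(\R^d)$, there is a constant $C_0$ such that $|\bfm[h]|\le C_0\|h\|$. We write $g\in W^{2,\infty}_{\lv\omega}$ when $\lv\omega\nabla^ig$ is bounded for $i=0,1,2$.

A field $R(x)=Ux+x_0$ with $U$ skew-symmetric is called rigid. The conserved quantities of \eqref{eq:main} correspond to the space
\[
\calI:=\big\{c_0+R(x)\cdot v+c_1|v|^2\ :\ c_0,c_1\in\R,\ R\text{ rigid},\ R\cdot n_x=0\text{ on }\p\Omega\big\},
\]
and the compatibility condition reads
\begin{equation}\tag{C}
\int_\calO(f-\mu)\,\phi=0\qquad\text{for all }\phi\in\calI.
\end{equation}

By a \emph{weak solution} on $[0,T]$ we mean a function $f\in L^\infty_\omega((0,T)\times\calO)\cap C([0,T];L^2(\calO))$ with the following properties. We have $\nabla_vf\in L^2$, the density $\rho[f]$ is bounded away from zero, and there is a bounded function $\gamma f$, satisfying the boundary condition a.e., such that
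\[
\Big[\int_\calO f\varphi\Big]_0^t+\int_0^t\!\!\int_\Sigma\gamma f\,\varphi\,(n_x\cdot v)
=\int_0^t\!\!\int_\calO\Big(f\,\sfT\varphi-\big(\rho[f]\theta[f]\nabla_vf+(\rho[f]v-j[f])f\big)\cdot\nabla_v\varphi\Big)
\]
for all $t\le T$ and all Lipschitz $\varphi$ on $[0,T]\times\overline\calO$ with bounded support. A global weak solution is a weak solution on every $[0,T]$.

The result we prove is \cite[Theorem 1]{Song}.

\begin{theorem}\label{thm:main}
Let $\omega\in\calW$, and let $g_0\in W^{2,\infty}_{\lv\omega}(\R^d)$ be nonnegative and radial, with $\rho[g_0]=1$. There is $\delta>0$ such that every $f_0$ satisfying \textup{(C)} and $\|f_0-g_0\|\le\delta$ is the initial datum of a global weak solution $f\in L^\infty_\omega(\R_+\times\calO)$ to \eqref{eq:main}. This solution satisfies \textup{(C)} at all times, and
\[
\|f_t-\mu\|\le Ce^{-\iota t}\qquad\text{for all }t\ge0.
\]
The rate $\iota>0$ depends only on $\Omega$ and $\omega$. If $f_0\ge0$, then $f\ge0$.
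\end{theorem}

\begin{remark}
The weights in \cite{Song} are written with $|v|^\tau$ in place of $\lv^\tau$, which gives equivalent norms, and $\calW$ covers all of them. In \cite{Song} the conditions $\frakd\in W^{2,\infty}$ and $|\nabla\frakd|\ge c>0$ are stated on all of $\overline\Omega$. They have to be read near $\p\Omega$, since $\frakd$ has an interior maximum, and they then amount to our assumption. As in \cite{Song}, no sign is required of $f_0$, and uniqueness is not claimed. Our argument gives no explicit value for $\iota$.
\end{remark}

As in \cite{Song}, the theorem is deduced from two statements. The first is the stability, on finite time intervals, of the spatially homogeneous solution $g_t$ issued from $g_0$ (see Section \ref{sec:hom}).

\begin{theorem}\label{thm:finite}
Let $g_0$ be as in Theorem \ref{thm:main}, with $E[g_0]=d$, and let $T>0$. There are $\delta_T>0$ and $K_T\ge1$ such that every $f_0$ with $\|f_0-g_0\|\le\delta_T$ is the initial datum of a weak solution on $[0,T]$ satisfying
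\[
\sup_{0\le t\le T}\|f_t-g_t\|\le K_T\|f_0-g_0\|.
\]
If $f_0$ satisfies \textup{(C)}, or is nonnegative, then the same is true of every $f_t$.
\end{theorem}

The second is the asymptotic stability of $\mu$.

\begin{theorem}\label{thm:max}
There are $\ve_*,\iota,C>0$, depending only on $\Omega$ and $\omega$, such that every $f_0$ satisfying \textup{(C)} and $\|f_0-\mu\|\le\ve_*$ is the initial datum of a global weak solution with
\[
\|f_t-\mu\|\le Ce^{-\iota t}\|f_0-\mu\|\qquad\text{for all }t\ge0.
\]
This solution satisfies \textup{(C)} at all times, and it is nonnegative if $f_0$ is.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (C) with $\phi=|v|^2$ gives $|E[g_0]-d|\le C_0\|f_0-g_0\|$. So if $E[g_0]\ne d$ and $\delta$ is small, no datum meets the hypotheses. Assume then that $E[g_0]=d$. By Lemma \ref{lem:hom} there is $T$ with $\|g_T-\mu\|\le\ve_*/2$. Take $\delta:=\min\{\delta_T,\ve_*/(2K_T)\}$. Theorem \ref{thm:finite} gives a solution on $[0,T]$ such that $f_T$ satisfies (C) and $\|f_T-\mu\|\le\ve_*$. Theorem \ref{thm:max} continues it for $t\ge T$.
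\end{proof}

\subsection{Strategy of proof and review of the literature}

\subsubsection{A brief review}

Weakly inhomogeneous data were first studied for the Boltzmann equation, in \cite{AEP} and, in bounded domains, in \cite{GuoLiu}. The proof of Theorem \ref{thm:main} in \cite{Song} adapts the scheme that Carrapatoso and Mischler \cite{CM} built for the Landau equation. The diffusion coefficient is mollified, and $L^\infty$ bounds are derived from a backward dual problem. Decay in $L^2$ comes from the hypocoercivity theory of \cite{BCMT}, which relies on Korn inequalities and elliptic regularity. It is transferred to $L^\infty_\omega$ by ultracontractivity up to the boundary and the iterated Duhamel formula of \cite{GMM,MM}. Boundary regularity for specular reflection is also available through a mirror extension; see Zhu \cite{Zhu} and the references there.

None of these results is used here. Apart from textbook analysis, we quote only Lions' form of the Lax--Milgram theorem, Schauder's fixed point theorem, and Kolmogorov's formula for the fundamental solution of $\sfT-\Delta_v$. The tools of Section \ref{sec:prelim} are known in substance and are proved for completeness. The trace argument follows Mischler \cite{Mis}; see also \cite{Sil,Zhu}. The interior estimate is De Giorgi's iteration combined with the Kolmogorov kernel, as in \cite{PP,GM}.

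\subsubsection{The weakly inhomogeneous regime}

If the moments in the coefficients are frozen, \eqref{eq:main} becomes a local linear equation with a comparison principle. The function $f-g$ is then bounded by a multiple of $e^{\Lambda t}W$. We apply Schauder's theorem to the moments in the strong $L^2$ topology, where the coefficients depend continuously on them. This is why no mollification is needed. The comparison principle and a compact fixed point in $L^2$ are also used by Ouyang and Wu \cite{OW}, for the Landau equation with other boundary conditions.

\subsubsection{The close-to-Maxwellian regime}

We show that a solution which has stayed close to $\mu$ for a long time ends at no more than half of its largest distance from $\mu$. Together with Theorem \ref{thm:finite}, this gives global existence and decay at once. A similar use of relaxation to continue local solutions is made by Silvestre and Snelson \cite{SS}.

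If the halving property failed, normalized perturbations would converge to a solution of the linearized equation that is bounded for all negative times. The energy identity and the conservation laws force this limit to vanish. Such contradiction arguments are classical in $L^2$ \cite{Guo,GHJO}, as is the classification of Maxwellian solutions of free transport on which they rest \cite{Des,Guo}. We run the argument on the nonlinear equation and in $L^\infty_\omega$.

The convergence must therefore be shown to be uniform up to the boundary. This is the role of Lemma \ref{lem:barrier}: a bounded source in the layer $\{\frakd<\ve^3\}$ changes the solution by only $O(\ve)$. The barrier is built from
\[
\sqrt{\ve^2+(n_x\cdot v)^2}+\min\{\ve^{-3}\frakd(x),1\}\,(n_x\cdot v).
\]
In the layer, diffusion acting on the first term controls grazing velocities, and transport acting on the second controls all the others. The second term is a pointwise version of the Lions--Perthame multiplier \cite{LP}, which appears in the $L^2$ estimates of \cite{CM,Song}. To our knowledge, this barrier and its use in place of boundary regularity are new.

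\section{Preliminaries}\label{sec:prelim}

In this section $I=(t_0,t_1)$ is a bounded interval and $\calO_I:=I\times\calO$. We put $\calH:=L^2(I\times\Omega;H^1(\R^d))$, and we denote by $L^2_{\rm b}$ the functions that are square integrable on bounded subsets of $\calO_I$. We fix a smooth function $\chi_1(v)$, radially nonincreasing, with $\one_{|v|\le1}\le\chi_1\le\one_{|v|\le2}$, and we set $\chi_L(v):=\chi_1(v/L)$.

\subsection{Traces and Green's formula}

A \emph{test function} is a Lipschitz function on $\overline{\calO_I}$ with bounded support. A function $\varphi$ is \emph{specular} if $\varphi(t,x,\scrV_xv)=\varphi(t,x,v)$ for $x\in\p\Omega$. For $h,\nabla_vh,F,S\in L^2_{\rm b}$, we say that $h$ \emph{solves} $\sfT h=\nabla_v\cdot F+S$ if
\begin{equation}\label{eq:weak}
\int_{\calO_I}\big(h\,\sfT\varphi-F\cdot\nabla_v\varphi+S\varphi\big)=0
\end{equation}
for every specular test function $\varphi$ that vanishes near $t_0$ and $t_1$. All linear equations below are understood in this sense, which includes the boundary condition and is stable under weak limits. Since $n_x\cdot v$ is odd under $\scrV_x$, a locally Lipschitz specular function $\Phi$ satisfies \eqref{eq:weak} with $F=0$ and $S=\sfT\Phi$.

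\begin{lemma}\label{lem:green}
Let $h$ solve $\sfT h=\nabla_v\cdot F+S$. Then $h\in C(\overline I;L^2_{\rm loc}(\calO))$, and $h$ has a measurable trace $\gamma h$ on $I\times\Sigma$, a.e.\ specular, such that
\begin{equation}\label{eq:green}
\Big[\int_\calO\beta(h)\varphi\Big]_s^t+\int_s^t\!\!\int_\Sigma\beta(\gamma h)\,\varphi\,(n_x\cdot v)
=\int_s^t\!\!\int_\calO\Big(\beta(h)\sfT\varphi-F\cdot\nabla_v\big(\beta'(h)\varphi\big)+S\beta'(h)\varphi\Big)
\end{equation}
for all $s,t\in\overline I$, all test functions $\varphi$, and all $\beta\in C^2\cap W^{2,\infty}(\R)$. Moreover:
\begin{enumerate}
\item[(i)] One may take $\beta(r)=r$ if $\varphi$ vanishes near $\p\Omega$. If $h$ is bounded, then so is $\gamma h$, and one may take any $\beta\in C^2$ and any test function.
\item[(ii)] If $\varphi$ is specular, the boundary integral vanishes. If in addition $\varphi\ge0$, then \eqref{eq:green} without that integral holds for $\beta(r)=r_+^2$.
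\end{enumerate}
\end{lemma}

\begin{proof}
(Step 1: Smoothing in $(t,x)$.) The set $I\times\Omega$ is a Lipschitz domain. So there are a finite smooth partition of unity $\zeta_i(t,x)$ on its closure and mollifiers $\varrho_{ik}(t,x)$, supported in cones, such that on $\operatorname{supp}\zeta_i$ the convolution $\varrho_{ik}*h$ only involves interior values of $h$. Put $h_k:=\sum_i\zeta_i\,(\varrho_{ik}*h)$. The operator $\sfT$ commutes with translations in $(t,x)$, and $\sum_i\sfT\zeta_i=0$. Hence $\sfT h_k=\nabla_v\cdot F_k+S_k$ in distributions, with
\[
(h_k,\nabla_vh_k,F_k,S_k)\to(h,\nabla_vh,F,S)\quad\text{in }L^2_{\rm b}.
\]
As $h_k$ is smooth in $(t,x)$ with values in $H^1_{\rm loc}(\R^d)$, formula \eqref{eq:green} holds for $h_k$ and for $h_k-h_l$ whenever $\beta''$ is continuous and bounded. The trace is then the restriction to $\Sigma$.

(Step 2: The traces.) Apply \eqref{eq:green} to $h_k-h_l$ with $\beta(r)=r^2$. The right-hand side tends to zero as $k,l\to\infty$, uniformly in $s,t$. The choice $\varphi=\frakd\chi_L$, averaged over $s$, shows that $(h_k)$ is Cauchy in $C(\overline I;L^2_{\rm loc}(\calO))$. The choice $\varphi=\sigma(t)\chi_L\,(n_x\cdot v)$ with $0\le\sigma\in C_c^1(I)$ shows that $(n_x\cdot v)h_k$ is Cauchy in $L^2_{\rm loc}(I\times\Sigma)$. We call its limit $(n_x\cdot v)\gamma h$. Dominated convergence now gives \eqref{eq:green}. Statement (i) follows as well, because $|h_k|\le\|h\|_{L^\infty}$.

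(Step 3: The boundary condition.) If $\varphi$ vanishes near $t_0$ and $t_1$, we can also pass to the limit with $\beta(r)=r$. Comparing with \eqref{eq:weak}, we get $\int_{I\times\Sigma}\gamma h\,\varphi\,(n_x\cdot v)=0$ for all such specular $\varphi$. Take $\varphi=\psi(t,x,v)+\psi(t,x,\scrV_xv)$, with $\psi$ supported where $|n_x|=1$. This shows that $\gamma h$ is specular.

For specular $\varphi$, the boundary integrand in \eqref{eq:green} is then odd under $\scrV_x$, so its integral is zero. Finally, approximate $r_+^2$ by functions $\beta_N\in C^2\cap W^{2,\infty}$ with $0\le\beta_N\le r_+^2$, $|\beta_N''|\le C$, and $\beta_N''\to2\cdot\one_{r>0}$ pointwise. The right-hand side of \eqref{eq:green} converges by dominated convergence, and the left-hand side by Fatou's lemma and the bound $\beta_N\le r_+^2$. This proves (ii).
\end{proof}

By (i), the value $h_{t_0}$ is determined by test functions supported away from $\p\Omega$, so a fixed initial datum is preserved under weak limits. Also, bounded solutions on adjacent intervals that agree at the common endpoint form a solution on the union.

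\subsection{Well-posedness and comparison for the linear equation}

Let $\bfm_*:=\bfm[\mu]=(1,0,d)$. For $\bfm=(\rho,j,E)$ close to $\bfm_*$ we put
\[
\sfL_\bfm h:=\nabla_v\cdot(a\nabla_vh+bh),\qquad a:=\frac1d\Big(E-\frac{|j|^2}\rho\Big),\qquad b:=\rho v-j,
\]
and $\sfL_*:=\sfL_{\bfm_*}$. Equation \eqref{eq:main} is then $\sfT f=\sfL_{\bfm[f]}f$.

\begin{lemma}\label{lem:weight}
For each $\omega\in\calW$ there are $\eta,M>0$ such that $|\bfm-\bfm_*|\le\eta$ implies $\frac34\le\rho,a\le\frac54$ and
\begin{equation}\label{eq:lyap}
\sfL_\bfm\,\omega^{-1}\le\big(-1+M\one_{|v|\le M}\big)\,\omega^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla\log\omega=pv$ and $\Delta\log\omega=O(p)$, where $p:=\ell\lv^{-2}+\kappa\tau\lv^{\tau-2}$. Hence, as $|v|\to\infty$ and uniformly in $\bfm$,
\[
\omega\,\sfL_\bfm\,\omega^{-1}=d\rho-p|v|^2\big(\rho-ap+O(|v|^{-1})\big).
\]
In case (a) this tends to $(d-\ell)\rho<-\frac32$. In case (b) it tends to $-\infty$, since $p\to0$ and $p|v|^2\to\infty$. In case (c) we have $p\to2\kappa<1$, so it tends to $-\infty$ if $\eta$ is small.
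\end{proof}

We need one auxiliary Gaussian, $G:=\mu^\alpha$. We fix $\alpha\in(\frac12,1)$, with $\alpha>2\kappa$ in case (c), so that
\begin{equation}\label{eq:G}
\lv^2\mu\le CG,\qquad \lv^3G\le CW,\qquad G^2/\mu\in L^1(\R^d).
\end{equation}
From now on, $\eta$ and $M$ are such that Lemma \ref{lem:weight} holds for the three weights $\omega$, $\lv\omega$ and $1/G$. A measurable function $\bfm(t,x)$ with $|\bfm-\bfm_*|\le\eta$ is called \emph{admissible}.

\begin{lemma}\label{lem:lin}
Let $\bfm$ be admissible, let $c(v)\ge0$ be bounded and measurable, and put $\sfA:=\sfT-\sfL_\bfm+c$.
\begin{enumerate}
\item[(i)] If $w\in\calH$ solves $\sfA w=S\in L^2$ and $w_{t_0}\in L^2$, then for $t\in\overline I$,
\begin{equation}\label{eq:energy}
\Big[\int_\calO w_+^2\Big]_{t_0}^t+\int_{t_0}^t\!\!\int_\calO|\nabla_vw_+|^2\le\int_{t_0}^t\!\!\int_\calO\big(2d\,w_+^2+2Sw_+\big).
\end{equation}
\item[(ii)] \textup{(Comparison.)} If $h$ and $\Phi$ are two functions as in \textup{(i)}, with $|\sfA h|\le\sfA\Phi$ and $|h_{t_0}|\le\Phi_{t_0}$, then $|h|\le\Phi$.
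\item[(iii)] For each $f_0\in L^2(\calO)$ there is a unique $f\in\calH$ that solves $\sfT f=\sfL_\bfm f$ with $f_{t_0}=f_0$. It is nonnegative if $f_0$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:green}(ii) with $\varphi=\chi_L$. Since $\nabla_v\cdot b=d\rho$, the drift contributes $\int w_+^2(d\rho\chi_L-b\cdot\nabla\chi_L)$. The terms containing $\nabla\chi_L$ vanish as $L\to\infty$, because $|\nabla\chi_L|\le C\lv^{-1}\one_{|v|\ge L}$. This gives (i). By Gr\"onwall's lemma, $w\le0$ whenever $S\le0$ and $w_{t_0}\le0$. This gives (ii), and the uniqueness and positivity in (iii).

For existence we use Lions' theorem \cite[Chap.~III, \S1]{Lions}, which is the following statement. Let $V$ be a subspace of a Hilbert space $\calH$, with an inner product norm that is stronger than the norm of $\calH$. Let $B$ be a bilinear form on $\calH\times V$, continuous in its first argument, with $B(\varphi,\varphi)\ge c_0\|\varphi\|_V^2$ for some $c_0>0$. Then every continuous linear form on $V$ equals $B(f,\cdot)$ for some $f\in\calH$.

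Assume $t_0=0$. Let $V$ be the space of specular test functions that vanish at $t_1$, with $\|\varphi\|_V^2:=\|\varphi\|_\calH^2+\|\varphi_0\|_{L^2}^2$, and let
\[
B(f,\varphi):=\int_{\calO_I}\Big(-f\,\sfT(e^{-2dt}\varphi)+e^{-2dt}(a\nabla_vf+bf)\cdot\nabla_v\varphi\Big).
\]
Integration by parts gives
\[
B(\varphi,\varphi)=\frac12\|\varphi_0\|_{L^2}^2+\int_{\calO_I}e^{-2dt}\Big(a|\nabla_v\varphi|^2+d\big(1-\tfrac\rho2\big)\varphi^2\Big)\ge c_0\|\varphi\|_V^2.
\]
The function $f$ associated with the form $\varphi\mapsto\int_\calO f_0\varphi_0$ is the required solution.
\end{proof}

\subsection{Interior compactness}

\begin{lemma}\label{lem:int}
Let $u_k\in\calH$ solve $\sfT u_k=\sfL_{\bfm_k}u_k+S_k$, where the $\bfm_k$ are admissible and $|u_k|+|S_k|\le CW$ with $C$ independent of $k$.
\begin{enumerate}
\item[(i)] The sequence $(u_k)$ is bounded in $\calH$ and relatively compact in $L^2(\calO_I)$.
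\item[(ii)] If $u_k\to0$ in $L^2(\calO_I)$, then $u_k\to0$ in $L^\infty(Q)$ for every compact $Q\subset(t_0,t_1]\times\calO$.
\end{enumerate}
\end{lemma}

\begin{proof}
(Step 1: The Kolmogorov kernel.) The fundamental solution of $\sfT-\Delta_v$ is \cite{Kol}
\[
K_0(t,x,v)=\one_{t>0}\,c_d\,t^{-2d}\exp\Big(-\frac3{t^3}\Big|x-\frac t2v\Big|^2-\frac{|v|^2}{4t}\Big).
\]
Put $K_1:=(t\nabla_x+\nabla_v)K_0$ and
\[
\calK_iZ(t,x,v):=\int K_i\big(t-t',\,x-x'-(t-t')v',\,v-v'\big)\,Z(t',x',v')\dd t'\dd x'\dd v'.
\]
If $z,Z_0,Z_1\in L^2$ have compact support in $\overline I\times\R^{2d}$, then
\begin{equation}\label{eq:duh}
(\sfT-\Delta_v)z\le Z_0+\nabla_v\cdot Z_1\ \text{ in }\mathcal D'(\R^{1+2d})\quad\Longrightarrow\quad z\le\calK_0Z_0+\calK_1Z_1,
\end{equation}
and the same holds with equalities. To see this, test with the smooth nonnegative function $\calK_0^*\psi$, where $0\le\psi\in C_c^\infty$.

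We have $K_i(t,x,v)=t^{-2d-i/2}K_i(1,t^{-3/2}x,t^{-1/2}v)$. Hence $K_i\in L^r((0,|I|)\times\R^{2d})$ for $1\le r<\frac{4d+2}{4d+1}$. Young's inequality gives
\begin{equation}\label{eq:young}
\|\calK_iZ\|_{L^q(I\times\R^{2d})}\le\|K_i\|_{L^r((0,|I|)\times\R^{2d})}\|Z\|_{L^2(I\times\R^{2d})},\qquad\frac1q=\frac1r-\frac12.
\end{equation}
Take $r=1$ and approximate $K_i$ in $L^1$ by bounded kernels. This shows that, on $L^2$ of a bounded subset of $I\times\R^{2d}$, the operator $\calK_i$ is a norm limit of Hilbert--Schmidt operators. So it is compact. In Step 3 we fix some $r>1$, so that $q>2$.

(Step 2: Proof of (i).) The bound in $\calH$ follows from \eqref{eq:energy} applied to $\pm u_k$. For $\chi\in C_c^\infty(\calO_I)$, we then have $(\sfT-\Delta_v)(\chi u_k)=Z_0+\nabla_v\cdot Z_1$, where $Z_0,Z_1$ are supported in $\operatorname{supp}\chi$ and bounded in $L^2$ uniformly in $k$. By Step 1, $(\chi u_k)$ is relatively compact in $L^2$. Since $|u_k|\le CW\in L^2(\calO_I)$, so is $(u_k)$.

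(Step 3: Proof of (ii).) We may assume $|u_k|\le1$. Take $\chi\in C_c^\infty((t_0,t_1]\times\calO)$ with $0\le\chi\le1$ and $\chi=1$ on $Q$. For $\lambda>0$ put
\[
w:=u_k-1+\chi,\qquad w_\lambda:=(w-\lambda)_+,\qquad A_\lambda:=\{w>\lambda\}\subset\{\chi>0\}\cap\{u_k>\lambda\}.
\]
Then $0\le w_\lambda\le1$, and $\sfT w=\nabla_v\cdot(a\nabla_vw)+b\cdot\nabla_vw+S'$, where $b$ and $S'$ are bounded on $\operatorname{supp}\chi$ uniformly in $k$. Extend $w_\lambda$ by zero, and let $z:=w_\lambda^2$. Apply Lemma \ref{lem:green}(ii) to $w-\lambda$ and drop the nonnegative term at $t_1$. Since $2a\ge\frac32$, we obtain
\[
\sfT z+|\nabla_vw_\lambda|^2\le\nabla_v\cdot(a\nabla_vz)+C\one_{A_\lambda}\qquad\text{in }\mathcal D'(\R^{1+2d}).
\]
Integrating gives $\|\nabla_vz\|_{L^2}^2\le4\|\nabla_vw_\lambda\|_{L^2}^2\le C|A_\lambda|$. Now use \eqref{eq:duh} and \eqref{eq:young} with $Z_0=C\one_{A_\lambda}$ and $Z_1=(a-1)\nabla_vz$. We find $\|z\|_{L^q}\le C|A_\lambda|^{1/2}$, and therefore
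\[
|A_{\lambda'}|\le C(\lambda'-\lambda)^{-2q}|A_\lambda|^{q/2}\qquad(0<\lambda<\lambda').
\]
Fix $\ve>0$, and let $y_i$ be the measure of $A_{\lambda}$ for $\lambda=(2-2^{-i})\ve$. Then $y_{i+1}\le C\ve^{-2q}4^{q(i+1)}y_i^{q/2}$. By induction, $y_i\le4^{-2qi/(q-2)}y_0$, provided $y_0$ is below a threshold that depends only on $C,q,\ve$. This is the case for large $k$, because $y_0\le\ve^{-2}\|u_k\|_{L^2}^2$. Hence $|A_{2\ve}|=0$, so $u_k\le2\ve$ a.e.\ on $Q$. The same argument applies to $-u_k$.
\end{proof}

\subsection{Spatially homogeneous solutions}\label{sec:hom}

The equation $\p_tg=\sfL_*g$ is solved by Mehler's formula
\[
g_t(v)=P_tg_0(v):=\int_{\R^d}\mu_t(v-e^{-t}v')\,g_0(v')\dd v',
\]
where $\mu_t$ is the centered Gaussian density with covariance $(1-e^{-2t})\mathrm{Id}$. Let $g_0$ be as in Theorem \ref{thm:finite}, so that $\bfm[g_0]=\bfm_*$. The formula shows that $g_t$ is radial, hence specular, and that $\bfm[g_t]=\bfm_*$. Thus $g$ solves \eqref{eq:main}.

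\begin{lemma}\label{lem:hom}
We have $|\nabla^ig_t|\le Ce^{it}\lv^{-1}W$ for $i=0,1,2$, and $\|g_t-\mu\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $W_1:=\lv^{-1}W$. By \eqref{eq:lyap}, $\sfL_*W_1\le-W_1+C\mu$. Since $P_t$ preserves positivity and $P_t\mu=\mu$, we get
\[
\frac{\mathrm d}{\mathrm dt}P_tW_1=P_t\sfL_*W_1\le-P_tW_1+C\mu.
\]
Hence $P_tW_1\le e^{-t}W_1+C\mu\le CW_1$. The bounds follow from $\nabla^iP_t=e^{it}P_t\nabla^i$. By Mehler's formula and dominated convergence, $g_t\to\mu$ uniformly. Together with $\omega|g_t-\mu|\le C\lv^{-1}$, this gives the last claim.
\end{proof}

\section{On the weakly inhomogeneous regime}

\subsection{Setup of the problem}

We work on $I=(0,T)$ and write $\delta:=\|f_0-g_0\|$. By Lemma \ref{lem:hom}, there is $C_1=C_1(g_0,T)$ such that, for admissible $\bfm$,
\[
|(\sfL_\bfm-\sfL_*)g|=\big|(a-1)\Delta_vg+(b-v)\cdot\nabla_vg+d(\rho-1)g\big|\le C_1|\bfm-\bfm_*|\,W.
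\]
Put $\Lambda:=M+C_0C_1$, $K_T:=e^{\Lambda T}$ and $\delta_T:=\eta/(C_0K_T)$, and assume $\delta\le\delta_T$. The set
\[
\calX:=\big\{\bfm\in L^2(I\times\Omega;\R^{d+2})\ :\ |\bfm(t,x)-\bfm_*|\le C_0\delta e^{\Lambda t}\text{ a.e.}\big\}
\]
is nonempty, closed and convex, and its elements are admissible. For $\bfm\in\calX$, let $f^\bfm\in\calH$ be the solution of $\sfT f=\sfL_\bfm f$ with initial datum $f_0$, given by Lemma \ref{lem:lin}(iii).

\subsection{Proof of Theorem \ref{thm:finite}}

(Step 1: Invariance.) For $\bfm\in\calX$, the function $h:=f^\bfm-g$ satisfies, by \eqref{eq:lyap},
\[
|(\sfT-\sfL_\bfm)h|=|(\sfL_\bfm-\sfL_*)g|\le C_0C_1\delta e^{\Lambda t}W\le(\sfT-\sfL_\bfm)\big(\delta e^{\Lambda t}W\big).
\]
The comparison principle gives
\begin{equation}\label{eq:growth}
\|f^\bfm_t-g_t\|\le\delta e^{\Lambda t}.
\end{equation}
Since $\bfm[g]=\bfm_*$, the map $\bfm\mapsto\bfm[f^\bfm]$ sends $\calX$ into itself.

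(Step 2: The fixed point.) Let $(\bfm_k)\subset\calX$. By \eqref{eq:growth} and Lemma \ref{lem:int}(i), a subsequence of $(f^{\bfm_k})$ converges weakly in $\calH$ and strongly in $L^2$. Its moments converge in $L^2$ by dominated convergence. So the map has relatively compact image. If moreover $\bfm_k\to\bfm$ in $L^2$, the coefficients $a$, $\rho$, $j$ converge boundedly in measure. The limit then solves the linear problem for $\bfm$, and it equals $f^\bfm$ by uniqueness. So the map is continuous.

By Schauder's theorem, a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact. We thus obtain $f=f^\bfm$ with $\bfm=\bfm[f]$. It is a weak solution by Lemma \ref{lem:green}(i), and it obeys \eqref{eq:growth}. It is nonnegative if $f_0$ is.

(Step 3: Conservation laws.) Every $\phi=c_0+R\cdot v+c_1|v|^2\in\calI$ is specular and satisfies $\sfT\phi=0$. Testing with $\chi_L\phi$ gives
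\[
\Big[\int_\calO f\chi_L\phi\Big]_0^t=\int_0^t\!\!\int_\calO f\,(a\Delta_v-b\cdot\nabla_v)(\chi_L\phi).
\]
The integrand on the right is bounded by $C\lv^2W$, so we may let $L\to\infty$. Because $\bfm=\bfm[f]$,
\[
\int_{\R^d}f\,(a\Delta_v-b\cdot\nabla_v)\phi\dd v=2c_1\big(da\rho-\rho E+|j|^2\big)-R\cdot(\rho j-j\rho)=0.
\]
Hence $\int_\calO f_t\phi$ is constant, and (C) is preserved.\qed

\section{On the close-to-Maxwellian regime}

\subsection{Setup of the problem}

Theorem \ref{thm:max} will follow from the next proposition.

\begin{proposition}\label{prop:half}
There are $T,\ve_0>0$ with the following property. Let $f$ be a weak solution on $[s-T,s]$ that satisfies \textup{(C)} at all times. If $N:=\sup_{s-T\le t\le s}\|f_t-\mu\|\le\ve_0$, then $\|f_s-\mu\|\le N/2$.
\end{proposition}

Write $f=\mu+h$ and $\vartheta[h]:=\frac1d\int_{\R^d}(|v|^2-d)h\dd v$. With $\bfm=\bfm[f]$ we have $\sfT h=\sfL_\bfm h+\sfL_\bfm\mu$, where
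\begin{equation}\label{eq:source}
\sfL_\bfm\mu=-\nabla_v\cdot\Big(\Big(j[h]+\vartheta[h]v-\frac{|j[h]|^2}{d\rho[f]}\,v\Big)\mu\Big).
\end{equation}
The linearized equation is therefore
\begin{equation}\label{eq:lin}
\sfT u=\sfL_*u-\nabla_v\cdot\big((j[u]+\vartheta[u]v)\mu\big)=\nabla_v\cdot(\mu J[u]),\qquad J[u]:=\nabla_v\frac u\mu-j[u]-\vartheta[u]v.
\end{equation}
As in \cite{GMM,MM}, we add a damping term at bounded velocities:
\[
\sfH_\bfm:=\sfT-\sfL_\bfm+M\one_{|v|\le M}.
\]
The comparison principle applies to $\sfH_\bfm$. For admissible $\bfm$, \eqref{eq:lyap} gives
\begin{equation}\label{eq:HW}
\sfH_\bfm W\ge W,\qquad \sfH_\bfm G\ge G,\qquad \sfH_\bfm(e^{-t}W)\ge0.
\end{equation}

\subsection{A barrier for the boundary layer}

\begin{lemma}\label{lem:barrier}
There is $C_2$ such that, for every small $\ve>0$, there is a locally Lipschitz specular function $\Psi_\ve(x,v)\in\calH$ with
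\[
0\le\Psi_\ve\le C_2\,\ve W,\qquad \sfH_\bfm\Psi_\ve\ge G\,\one_{\frakd<\ve^3}\quad\text{for all admissible }\bfm.
\]
\end{lemma}

\begin{proof}
Take $\ve\le1$ so small that $|n_x|=1$ in the layer $\{\frakd<\ve^3\}$. Write $v_n:=n_x\cdot v$ and
\[
\xi:=\sqrt{\ve^2+v_n^2}+\min\{\ve^{-3}\frakd,1\}\,v_n.
\]
On $\p\Omega$ the second term vanishes and the first is even in $v_n$, so $\xi$ is specular. Uniformly in $\ve$, we have $0\le\xi\le C\lv$ and $|\nabla_v\xi|\le C$. Since $v\cdot\nabla\frakd=-v_n$ and $|v\cdot\nabla_xv_n|\le C|v|^2$,
\[
a\Delta_v\xi-v\cdot\nabla_x\xi\ \ge\ \Big(\frac{a\,\ve^2}{(\ve^2+v_n^2)^{3/2}}+\frac{v_n^2}{\ve^3}\Big)\one_{\frakd<\ve^3}-C|v|^2\ \ge\ \frac1{4\ve}\one_{\frakd<\ve^3}-C|v|^2.
\]
For the last inequality, use the first term in the bracket when $|v_n|\le\ve$, together with $a\ge\frac34$, and use the second when $|v_n|\ge\ve$. Next,
\[
-\sfH_\bfm(G\xi)=G\,(a\Delta_v\xi-v\cdot\nabla_x\xi)+(2a\nabla G+bG)\cdot\nabla_v\xi-\xi\,\sfH_\bfm G.
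\]
The last two terms are bounded in absolute value by $C\lv^3G$. By \eqref{eq:G}, there is thus a constant $C'$, independent of $\ve$ and $\bfm$, such that
\[
0\le G\xi\le C'W,\qquad -\sfH_\bfm(G\xi)\ge\frac1{4\ve}G\,\one_{\frakd<\ve^3}-C'W.
\]
In view of \eqref{eq:HW}, the function $\Psi_\ve:=4\ve\,(C'W-G\xi)$ has the required properties.
\end{proof}

\subsection{A Liouville theorem for the linearized equation}

\begin{proposition}\label{prop:liouville}
Suppose that $u$ belongs to $\calH$ and solves \eqref{eq:lin} on every bounded subinterval of $(-\infty,0)$. If $|u|\le W$, and $\int_\calO u_t\phi=0$ for all $\phi\in\calI$ and a.e.\ $t$, then $u=0$.
\end{proposition}

\begin{proof}
(Step 1: Gaussian decay.) By \eqref{eq:lin} and \eqref{eq:G}, we have $|\sfH_{\bfm_*}u|\le CG$. Comparison on $(s,0)$ and \eqref{eq:HW} give $|u_t|\le e^{s-t}W+CG$. Letting $s\to-\infty$, we get $|u|\le CG$. In particular, $\mathcal E(t):=\int_\calO u_t^2/\mu$ is bounded.

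(Step 2: The energy identity.) Write $\psi:=u/\mu$, $j:=j[u]$ and $\vartheta:=\vartheta[u]$. Use \eqref{eq:green} with $\beta(r)=r^2$ and $\varphi=\chi_L/\mu$, and integrate by parts in $v$:
\[
\Big[\int_\calO\frac{u^2}\mu\chi_L\Big]_s^t=\int_s^t\!\!\int_\calO\Big(-2\mu|\nabla_v\psi|^2\chi_L+\psi^2\,\nabla_v\cdot(\mu\nabla\chi_L)+2u\chi_L\big(j\cdot v+\vartheta(|v|^2-d)\big)\Big).
\]
Since $|\nabla_v\cdot(\mu\nabla\chi_L)|\le C\mu\one_{|v|\ge L}$, letting $L\to\infty$ gives
\[
\mathcal E(t)-\mathcal E(s)=-2\int_s^t\!\!\int_\Omega\Big(\int_{\R^d}\mu|\nabla_v\psi|^2\dd v-|j|^2-d\vartheta^2\Big)=-2\int_s^t\!\!\int_\calO\mu\,|J[u]|^2.
\]
The second equality follows by expanding the square, because $\int\mu\nabla_v\psi\dd v=j$ and $\int\mu\,v\cdot\nabla_v\psi\dd v=d\vartheta$. Thus $\mathcal E$ is nonincreasing, and $\int_{-\infty}^0\int_\calO\mu|J[u]|^2<\infty$.

(Step 3: The limit as $t\to-\infty$.) Apply Lemma \ref{lem:int}(i) to the translates $u(\cdot-k)$, and use a diagonal argument. A subsequence converges on every bounded interval, weakly in $\calH$ and strongly in $L^2$, to a function $U$ defined for all $t\in\R$. By Step 2, $J[U]=0$, and so $U$ solves $\sfT U=0$. By dominated convergence, $U$ is orthogonal to $\calI$ at a.e.\ time, and
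\begin{equation}\label{eq:Elim}
\sup_{t<0}\mathcal E(t)=\lim_{t\to-\infty}\mathcal E(t)=\int_0^1\!\!\int_\calO U^2/\mu.
\end{equation}

The identity $J[U]=0$ means that $U=(A+B\cdot v+D|v|^2)\mu$, where $A,B,D$ are functions of $(t,x)$. They are bounded, because $|U|\le W$. Sorting $\sfT U=0$ by powers of $v$, we find, in distributions,
\[
\p_tA=0,\qquad \p_tB=-\nabla_xA,\qquad \tfrac12\big(\nabla_xB+(\nabla_xB)^{\top}\big)=-\p_tD\,\mathrm{Id},\qquad \nabla_xD=0.
\]
The first two equations give $\p_t^2B=0$. As $B$ is bounded for $t\in\R$, we get $\p_tB=0$, and so $\nabla_xA=0$. The third equation then gives $\p_t^2D=0$, and likewise $\p_tD=0$. Since $\Omega$ is connected, $A$ and $D$ are constants. The field $B(x)$ has zero symmetric gradient, so it is rigid.

In particular $U$ is smooth, and its trace is its restriction to $\Sigma$. This trace is specular by Lemma \ref{lem:green}, which means that $B\cdot n_x=0$ on $\p\Omega$. Hence $U/\mu\in\calI$. As $U$ is orthogonal to $\calI$, the right-hand side of \eqref{eq:Elim} is zero, and so $u=0$.
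\end{proof}

\subsection{Proof of Proposition \ref{prop:half}}

Suppose that the proposition is false. After a shift in time, there are weak solutions $f^k$ on $[-k,0]$, satisfying (C), such that
\[
0<N_k:=\sup_{-k\le t\le0}\|f^k_t-\mu\|\le\frac1k,\qquad \|f^k(0)-\mu\|>\frac{N_k}2.
\]
Put $u_k:=(f^k-\mu)/N_k$ and $\bfm_k:=\bfm[f^k]$. Then $|u_k|\le W$ and $\|u_k(0)\|>\frac12$. Also $\bfm_k\to\bfm_*$ uniformly, so $\bfm_k$ is admissible for large $k$. By \eqref{eq:source} and \eqref{eq:G},
\begin{equation}\label{eq:uk}
\sfT u_k=\sfL_{\bfm_k}u_k+S_k,\qquad S_k:=N_k^{-1}\sfL_{\bfm_k}\mu,\qquad |S_k|\le C\,|\bfm[u_k]|\,G.
\end{equation}

(Step 1: Convergence in the interior.) By Lemma \ref{lem:int}(i) and a diagonal argument, a subsequence converges to some $u$, weakly in $\calH$ and strongly in $L^2$, on every bounded subinterval of $(-\infty,0)$. The moments converge by dominated convergence, and the quadratic term of \eqref{eq:source} contributes $O(N_k)$ to $S_k$. So $u$ solves \eqref{eq:lin}. Moreover $|u|\le W$, and $u$ is orthogonal to $\calI$ by (C). Proposition \ref{prop:liouville} gives $u=0$.

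By Lemma \ref{lem:int}(ii), $u_k\to0$ uniformly on compact subsets of $[-2,0]\times\calO$. Since $|u_k|\le W$ and $\lv^2W\in L^1$, it follows that $\bfm[u_k]\to0$ uniformly on compact subsets of $[-2,0]\times\Omega$.

(Step 2: Up to the boundary.) We have $\sfH_{\bfm_k}u_k=S_k+M\one_{|v|\le M}u_k$. By \eqref{eq:uk}, this is bounded in absolute value by $C_3G$, with $C_3$ independent of $k$. Fix a small $\ve>0$ such that $e^{-2}+(1+C_2C_3)\ve\le\frac12$. By Step 1 and \eqref{eq:uk}, for large $k$ we have
\[
|\sfH_{\bfm_k}u_k|\le\ve W+C_3G\,\one_{\frakd<\ve^3}\qquad\text{in }(-2,0)\times\calO.
\]
By \eqref{eq:HW} and Lemma \ref{lem:barrier}, the right-hand side is at most $\sfH_{\bfm_k}\Phi$, where
\[
\Phi:=e^{-(t+2)}W+\ve W+C_3\Psi_\ve.
\]
Also $|u_k|\le W\le\Phi$ at $t=-2$. The comparison principle gives $|u_k|\le\Phi$, and hence
\[
\|u_k(0)\|\le e^{-2}+(1+C_2C_3)\ve\le\tfrac12.
\]
This contradicts $\|u_k(0)\|>\frac12$.\qed

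\subsection{Proof of Theorem \ref{thm:max}}

Let $T$ and $\ve_0$ be given by Proposition \ref{prop:half}. Let $\delta_T$ and $K=K_T$ be given by Theorem \ref{thm:finite} for $g_0=\mu$, in which case $g_t=\mu$. Put
\[
\ve_1:=\min\{\delta_T,\ve_0/K\},\qquad \ve_*:=\ve_1/K.
\]
We construct $f$ on the successive intervals $[(i-1)T,iT]$, and denote by $N_i$ the supremum of $\|f_t-\mu\|$ on the $i$-th one. Theorem \ref{thm:finite} gives $f$ on $[0,T]$, with $N_1\le K\|f_0-\mu\|\le\ve_1$.

Suppose that $f$ has been constructed on $[0,iT]$, that it satisfies (C), and that $N_i\le\ve_1$. Theorem \ref{thm:finite} extends $f$ to $[0,(i+1)T]$, preserving (C) and nonnegativity, with $N_{i+1}\le KN_i\le\ve_0$. Proposition \ref{prop:half} therefore applies at every $s\in[iT,(i+1)T]$, and it gives $N_{i+1}\le\frac12\max\{N_i,N_{i+1}\}$. Hence $N_{i+1}\le N_i/2$, and the induction continues. The resulting global solution satisfies
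\[
\|f_t-\mu\|\le2K\,2^{-t/T}\,\|f_0-\mu\|\qquad\text{for all }t\ge0,
\]
which is the claim with $\iota=(\log2)/T$.\qed

\end{document}
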